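# Loss of Néel Order and Spiral Ground States of the Quantum Spin Exchange Model with Rashba Spin-Orbit Coupling in Square Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ground states of the spin exchange Hamiltonian of a square-lattice Mott insulator with hopping $t$ and Rashba spin-orbit coupling (SOC) $\Gamma$ are studied for quantum spins $S$, without a mean-field ansatz. Using Gaussian domination in a gauge field, we prove that for every $S\ge2$ the Néel order parameter drops discontinuously as soon as $\Gamma\neq0$. Using weak measurements, we further prove that as $S\to\infty$ and $\Gamma/t\to0$, at arbitrary relative rates, the energy and the radial structure factor become those of an elliptic cycloid. Its wave vector lies at distance $1.933\,\Gamma/t$ from $(\pi,\pi)$. For $S<2$ the discontinuity is reduced to an inequality for the pure Heisenberg model, which we do not prove.

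**PACS** number(s): 75.10.Jm, 03.75.Ss, 75.30.Kz

## 1 Introduction

Spin-orbit coupling (SOC) ties the spin of a fermion to its direction of motion. In a Mott insulator without inversion symmetry it produces Dzyaloshinskii–Moriya exchange and a symmetric anisotropy, which together amount to a rotation of the spin along each bond [1]. This mechanism explains the spiral order of Ba₂CuGe₂O₇ [2, 3].

The same exchange arises for cold fermions in a square optical lattice with Rashba SOC. Huang and Wan [4] derived it and compared two families of classical spin configurations. They found an antiferromagnet for $\Gamma<t$ and a four-sublattice spiral for $\Gamma>t$. Later numerical work on classical spins found incommensurate spirals already at weak SOC [5], and the Hubbard model has been studied by mean-field theories and finite-cluster calculations [6]. In the classical continuum theory, a distorted cycloid is optimal among planar one-dimensional profiles and is locally stable [2, 3]. None of these works controls the quantum ground state of the infinite lattice.

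Without SOC, Néel order is a theorem for $S\ge1$ [7, 8, 9]. It was recently proved for $S=\frac12$ [10] and for the Hubbard model at large $U$ [11]. These proofs use reflection positivity of the Heisenberg model, a structure that the Rashba exchange does not share. Lieb's bounds on the classical limit [12] do not need it, but their error is of order $S$ per site. The energy at stake is only of order $S^2\Gamma^2/t^2$, so they say nothing about weak SOC at fixed spin.

In this paper we treat the quantum model in this regime and obtain two results. For every $S\ge2$, the Néel order is discontinuous at $\Gamma=0$, so the first transition occurs there and not at $\Gamma=t$. For large $S$ we identify the spiral that replaces the antiferromagnet, with errors that stay small however weak the SOC is. To our knowledge these are the first proofs of either statement for a two-dimensional quantum antiferromagnet.

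The paper is arranged as follows. In section 2 we bound the quantum energy from below by a classical one and deduce the discontinuity. In section 3 we extract a classical spin field from the quantum ground state and show that it is a cycloid. Section 4 gives the conclusions.

## 2 Discontinuity of Néel Order with SOC

Put $\tan(\alpha/2)=\Gamma/t$ with $0\le\alpha\le\pi$, and measure energy in units of $4(t^2+\Gamma^2)/U$. With $N_x=(-1)^{x_1+x_2}S_x$, the spin exchange Hamiltonian of [4] is

$$H_\alpha=\sum_{x}\sum_{j=1,2}S_{x+e_j}\cdot R_jS_x=-\sum_{x,j}N_{x+e_j}\cdot R_jN_x,\qquad R_j=e^{\alpha A_j},\quad A_jv=v_3e_j-v_je_3 .\tag{1}$$

We keep the spin $S$ arbitrary. The two-component gas has $S=\frac12$, and the classical vectors used in [4] correspond to $S\to\infty$. Write $s^2=S(S+1)$. By the Cauchy–Schwarz inequality, $|\langle N_x\cdot BN_y\rangle|\le\|B\|s^2$ for any real matrix $B$.

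Let $\mathcal E(\alpha)$ be the ground energy per site in the thermodynamic limit, and put $b=-\mathcal E(0)/2$, so that $S^2\le b\le s^2$. A *ground state* is a state $\omega$ on $\mathbb Z^2$ that is invariant under translations with $x_1+x_2$ even and has energy $\mathcal E(\alpha)$ per site. All limits of translation-averaged ground states on tori are of this kind.

The structure factor $\nu_\omega$ is the measure of mass $s^2$ on the Brillouin zone defined by

$$\overline{\omega(N_{x+r}\cdot N_x)}=\int e^{ik\cdot r}\,d\nu_\omega(k),$$

where the bar averages over $x$. Thus $k$ is measured from $(\pi,\pi)$. The Néel order parameter is $M^2(\alpha)=\sup_\omega\nu_\omega(\{0\})$, with the supremum over ground states of $H_\alpha$.

We use two known facts.

- A ground state is a mixture of ergodic ground states, and $\nu_\omega(\{0\})$ is the average of $|\mathbf M|^2$ over them, where $\mathbf M=\overline{\langle N_x\rangle}$ [13].
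- The bound of Kennedy, Lieb and Shastry [8], in the form of Theorem 3.2 of [9], is $M^2(0)\ge b-\tilde I\sqrt{3b/2}$ with $\tilde I=0.6468$. Hence

$$M^2(0)\ge b-0.793\sqrt b .\tag{2}$$

**Gaussian domination in a gauge field.** Consider an $L\times L$ torus with $L\ge4$ even, and let $E_L$ be the ground energy of $H_0$. We claim that for arbitrary matrices $R_{xy}\in O(3)$ and every density matrix $\rho$, with $m_x=\mathrm{Tr}\,\rho N_x$,

$$-\sum_{\langle xy\rangle}\mathrm{Tr}\,\rho\,N_y\cdot R_{xy}N_x-E_L\ \ge\ \frac12\sum_{\langle xy\rangle}|m_y-R_{xy}m_x|^2 .\tag{3}$$

The proof is the reflection argument of [7, 8], applied to bond variables as in Lieb's solution of the flux phase problem [14].

Label each end of each bond by an affine isometry of $\mathbb R^3$, and define

$$H_g=\frac12\sum_{\langle xy\rangle}|g_{xy}(N_x)-g_{yx}(N_y)|^2 .$$

Call a bond *plain* if its two labels agree. A plain bond contributes $\frac12|N_x-N_y|^2$.

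Cut the torus into two mirror halves through midpoints of bonds. Reflection combined with time reversal is an antiunitary map $\Theta$ between the two Hilbert spaces. Mirror sites $x,x'$ lie on opposite sublattices, so $\Theta N_x\Theta^{-1}=N_{x'}$. Expanding the squares on the cut bonds gives

$$H_g=K_1\otimes1+1\otimes\Theta K_2\Theta^{-1}-\sum_nC_n\otimes\Theta D_n\Theta^{-1},$$

with Hermitian $K_1,K_2,C_n,D_n$. Write a ground vector in Schmidt form as $\sum_i\lambda_i\,u_i\otimes\Theta v_i$. Then

$$\sum_{i,l}\lambda_i\lambda_l\langle u_i,C_nu_l\rangle\langle v_i,D_nv_l\rangle^*\le\frac12\sum_{i,l}\lambda_i\lambda_l\left(|\langle u_i,C_nu_l\rangle|^2+|\langle v_i,D_nv_l\rangle|^2\right).$$

Use $\sum_i\lambda_iu_i\otimes\Theta u_i$ and $\sum_i\lambda_iv_i\otimes\Theta v_i$ as trial vectors for the two labellings obtained by mirroring one half onto the other. It follows that the ground energy of $H_g$ is at least the mean of their ground energies. In both mirrored labellings all cut bonds are plain.

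Among the finitely many labellings built from the given isometries, choose one of lowest ground energy with as many plain bonds as possible. Suppose that some bond is not plain, and cut through it. Both mirrored labellings then have the lowest energy, and one of them has more plain bonds, a contradiction. Hence $H_g\ge E_L+2L^2s^2$.

Finally take $g_{yx}(v)=v$ and $g_{xy}(v)=R_{xy}v+h_{xy}$ with $h_{xy}=m_y-R_{xy}m_x$. The bond has expectation $s^2-\langle N_y\cdot R_{xy}N_x\rangle-\frac12|h_{xy}|^2$, which proves (3).

**Energy cost of Néel order.** Restrict an infinite-volume state to a box and regard the box as a torus. This changes the sums in (3) by $O(L)$, so (3) holds per site on $\mathbb Z^2$. By convexity, its right side per site is at least

$$\frac12\sum_j|\mathbf M-R_j\mathbf M|^2=(1-\cos\alpha)(|\mathbf M|^2+M_3^2).$$

Applying this to ergodic ground states gives

$$\mathcal E(\alpha)-\mathcal E(0)\ge(1-\cos\alpha)\,M^2(\alpha).\tag{4}$$

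**Spiral trial states.** By ergodic decomposition and compactness, $H_0$ has a ground state with $\mathbf M=M(0)e_3$. Average it over the group $O(2)$ acting on $(N^1,N^2)$, whose reflections are implemented with time reversal. Average it also over quarter turns of the lattice about a site.

The result is a ground state $\omega_0$ whose correlation matrix $\omega_0(N_y^aN_x^c)$ equals $\mathrm{diag}(C_\perp,C_\perp,C_\parallel)$ on every bond, with $C_\parallel+2C_\perp=b$. Taking $R_{xy}=\mathrm{diag}(1,1,-1)$ in (3) gives

$$C_\parallel\ge M^2(0).\tag{5}$$

Now rotate the spin at $x$ by $O_x=\exp(\phi_{x_1}A_1)$, which takes $e_3$ to $(\sin\phi_{x_1},0,\cos\phi_{x_1})$. The energy of a bond becomes $-\mathrm{tr}[O_{x+e_j}^TR_jO_x\,\mathrm{diag}(C_\perp,C_\perp,C_\parallel)]$. Adding the two bond directions, we get

$$\mathcal E(\alpha)-\mathcal E(0)\le(C_\parallel+C_\perp)\,\overline{\big[1-\cos(\phi_{x_1+1}-\phi_{x_1}-\alpha)\big]}+(1-\cos\alpha)\Big[2C_\perp+(C_\parallel-C_\perp)\,\overline{\cos^2\phi}\Big].\tag{6}$$

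For the helix $\phi_{x_1}=\alpha x_1+\phi_0$, averaged over $\phi_0$, the right side is $(1-\cos\alpha)(3b-C_\parallel)/4$. Combining this with (4), (5) and (2) gives the first result.

**Theorem 1.** *For every spin $S$ and every $0<\alpha\le\pi$,*

$$M^2(\alpha)\le\frac{3b-M^2(0)}4\le\frac b2+0.2\sqrt b .$$

*For $S\ge2$ the Néel order parameter is therefore discontinuous at $\Gamma=0$:*

$$M^2(0)-M^2(\alpha)\ \ge\ \frac{5M^2(0)-3b}{4}\ \ge\ \frac{S(S-1.99)}2>0\qquad\text{for all }0<\alpha\le\pi .$$

**Smaller spins.** The trial state can be improved by letting it relax locally. Rotate all $e_2$ bonds of $H_0$ by an angle $\alpha$ about an axis $a$. Transform $\omega_0$ by $\exp(i\alpha\sum_xF_x)$, where the $F_x$ are the even translates of a local Hermitian operator $F$.

The energy per site is then $\mathcal E(0)+\frac12q(a,F)\alpha^2+O(\alpha^3)$, with $q$ a quadratic form. There is no linear term, because the correlation matrix is symmetric and $\omega_0([H_0,F])=0$. The quantities

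$$D_\perp=\inf_Fq(e_1,F),\qquad D_\parallel=\inf_Fq(e_3,F)$$

are the spin Drude weights of $\omega_0$.

In the frame of the helix, the $e_1$ bonds are unrotated and the $e_2$ bonds have axis $(\cos\phi,0,\sin\phi)$. Use $\cos\phi\,F_\perp+\sin\phi\,F_\parallel$ at each even site, with nearly optimal $F_\perp$ and $F_\parallel$. The second-order terms have finite range, so the variation of $\phi$ contributes only $O(\alpha^3)$. The mixed terms vanish on averaging over $\phi_0$. With (4) we obtain, for every $S$,

$$\limsup_{\alpha\to0^+}M^2(\alpha)\le\tfrac12(D_\parallel+D_\perp).\tag{7}$$

Magnon theory predicts that $D_\parallel=0$ and that $D_\perp$ is the spin stiffness. For $S=\frac12$, published Monte Carlo values [15] then give $0.090$ for the right side of (7), against $M^2(0)\approx0.0945$. This supports the discontinuity for $S=\frac12$, but it is not a proof, since these inputs are not rigorous.

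## 3 Spiral Ground State with Weak SOC

We now let $S\to\infty$ and $\alpha\to0^+$, with no relation between the two. Below, $C$ denotes absolute constants.

**The cycloid.** On the length scale $1/\alpha$, the right side of (3) becomes the energy density

$$W=\frac12\sum_j|\partial_jn-A_jn|^2$$

of a unit vector field $n$. Define $p(\phi)=\sqrt{\delta^2+\cos^2\phi}$, where $\delta$ is fixed by requiring that $p$ have mean $1$ over a period. The mean increases with $\delta$, equals $2/\pi$ at $\delta=0$ and exceeds $1$ at $\delta=1$. Hence $0<\delta<1$.

Let $\phi'=p(\phi)$ with $\phi(0)=0$. A *cycloid* is a field

$$n(z)=\big(e\sin\phi(e\cdot z+z_0),\ \cos\phi(e\cdot z+z_0)\big),$$

where $e$ is a unit vector in the plane. Denote its period by $2\pi/\kappa$. The spatial means of $\phi'$ and $\phi'^2$ both equal $\kappa$. Since $W=\phi'^2-\phi'+\frac12(1-\delta^2)$ on a cycloid, its mean energy is $w=\frac12(1-\delta^2)$. This is the flat spiral of [2, 3], and the values given in [3] are

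$$\delta^2=0.53190,\qquad w=0.23405,\qquad \kappa=2\pi/6.49945=0.96673 .$$

Take $\phi_{x_1}=\phi(\alpha x_1+z_0)$ in (6) and average over $z_0$. By (2) and (5), $C_\parallel=S^2+O(S)$ and $C_\perp=O(S)$. Therefore

$$\mathcal E(\alpha)-\mathcal E(0)\le\alpha^2S^2\,(w+o(1)).\tag{8}$$

For the matching lower bound we need the following classical statement.

**Lemma.** *Let $n$ be a stationary random field in $H^1_{\rm loc}(\mathbb R^2;\mathbb S^2)$ with $\mathbb E|\nabla n|^2<\infty$. Then $\mathbb EW\ge w$. If equality holds, $n$ is almost surely a cycloid.*

*Proof.* We use a calibration with a weighted Jacobian, of the kind used for single skyrmions in [16].

Write $n=(e_r\sin\theta,\cos\theta)$ with $e_r=(\cos\psi,\sin\psi)$, and put $e_t=(-\sin\psi,\cos\psi)$. Away from the poles, define

$$X_{11}=e_r\cdot\nabla\theta,\quad X_{12}=e_t\cdot\nabla\theta,\quad X_{21}=\sin\theta\,e_r\cdot\nabla\psi,\quad X_{22}=\sin\theta\,e_t\cdot\nabla\psi .$$

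Then $\det X=n\cdot(\partial_1n\times\partial_2n)$ and

$$W=\tfrac12|X|^2-X_{11}-X_{22}\cos\theta+\tfrac12(1+\cos^2\theta).$$

Set

$$f(\theta)=\int_0^\theta(p-1),\qquad g(\theta)=\frac{\cos\theta+f(\theta)/\sin\theta}{p(\theta)} .$$

We have $\mathrm{div}(fe_r)=(p-1)X_{11}+X_{22}f/\sin\theta$. Direct expansion now gives

$$W-w=\mathrm{div}(fe_r)-g\det X+Q,\tag{9}$$

$$Q=\tfrac12\left[(X_{11}-p)^2+X_{22}^2+X_{12}^2+X_{21}^2\right]+g\left[(X_{11}-p)X_{22}-X_{12}X_{21}\right].$$

On the set where $n=\pm e_3$ we have $\nabla n=0$ almost everywhere, and (9) holds there with $Q=1-w>0$.

We next show that $|g|<1$ on $(0,\pi)$. Since $g(\pi-\theta)=-g(\theta)$, it suffices to consider $(0,\pi/2]$. There $p$ is decreasing with mean $1$, so $f\ge0$ and $g\ge0$. Put $u=\cos\theta$. Since $u<p<1+u$,

$$\frac{d}{d\theta}\big[(p-\cos\theta)\sin\theta-f\big]=(1-u)\big[(1+u)(2-u/p)-p\big]>0 .$$

The bracket on the left vanishes at $\theta=0$, so $g<1$. Hence $Q\ge0$, with equality only if $X_{11}=p$ and the other entries of $X$ vanish.

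The function $f$ is analytic and odd about both $0$ and $\pi$, so $fe_r$ and $g$ are smooth on the sphere. Moreover $g$ has zero integral over the sphere, so $g$ times the area form equals $d\beta$ for a smooth one-form $\beta$. Extending $\beta$ to $\mathbb R^3$ and mollifying $n$ gives

$$g\det X=\partial_1(\beta(n)\cdot\partial_2n)-\partial_2(\beta(n)\cdot\partial_1n)$$

in distributions. The first two terms on the right of (9) are thus divergences of integrable stationary fields, and they have zero expectation. This proves $\mathbb EW-w=\mathbb EQ\ge0$.

If equality holds, then almost surely $Q=0$ almost everywhere. So $n$ is Lipschitz, the set $\{n=\pm e_3\}$ is null, and off this set $\nabla\psi=0$ and $\nabla\theta=p\,e_r$. On each connected component of $\{n\ne\pm e_3\}$, the field therefore coincides with a cycloid. By continuity, the component is the whole strip between two consecutive pole lines of that cycloid.

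These strips are disjoint, hence parallel. They have equal widths and cover almost all of the plane, so they tile it. Across a common edge both $\nabla\theta$ and $e_r$ reverse, so the pieces join into one cycloid. ∎

**Weak measurements.** Inequality (3) is empty for a symmetric state, where $m_x=0$. We therefore apply it after a measurement that reveals the local Néel direction at a small cost in energy. Local measurements along random axes were also used in [11]. Here they must be weak, because their cost has to be small compared with $\alpha^2S^2$.

Work on a torus and choose unit vectors $u_x$. The operators $Z_x=u_x\cdot N_x$ commute. Let $\gamma$ be a centred Gaussian density with covariance matrix $\Sigma$, and put $T_y=\gamma(y-Z)^{1/2}$. The outcome $y$ has density $\mathrm{Tr}\,T_y\rho T_y$ and leaves the normalized state $\rho_y\propto T_y\rho T_y$. Let $m_x=\mathrm{Tr}\,\rho_yN_x$, which is now a random field with $|m_x|\le S$.

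Averaging over $y$ multiplies the matrix element of $\rho$ between eigenvalues $Z$ and $Z'$ by $\exp[-\frac18(Z-Z')\cdot\Sigma^{-1}(Z-Z')]$. Hence

$$\bar\rho:=\mathbb E\rho_y=\mathbb E_\xi\,e^{i\xi\cdot Z}\rho\,e^{-i\xi\cdot Z},\tag{10}$$

where $\xi$ is a centred Gaussian vector with covariance $\Sigma^{-1}/4$. Applying (3) to each $\rho_y$ gives, for any $\alpha$,

$$\frac12\,\mathbb E\sum_{x,j}|m_{x+e_j}-R_jm_x|^2\le\mathrm{Tr}\,\bar\rho H_\alpha-E_L .\tag{11}$$

We use this inequality twice.

**An infrared bound for arbitrary states.** Let hats denote the unitary Fourier transform, and define

$$\varepsilon(k)=2-\cos k_1-\cos k_2,\qquad \sigma_k^a=\mathrm{Tr}\,\rho\,|\hat N^a_k|^2,\qquad \Delta_\alpha=\mathrm{Tr}\,\rho H_\alpha-E_L .$$

Take $u_x=e_a$ at all sites, and take $\Sigma$ translation invariant with eigenvalues $c(k)=c(-k)$.

Since $T_y$ commutes with $Z$, we have $\mathbb E\,\hat m^a_k\hat y_k^*=\sigma_k^a$ and $\mathbb E|\hat y_k|^2=\sigma^a_k+c(k)$. From $\mathbb E|\hat m_k^a-\hat y_k|^2\ge0$ it follows that

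$$\mathbb E|\hat m^a_k|^2\ge\sigma_k^a-c(k).$$

In (10), neighbouring spins are rotated relative to each other by a centred Gaussian angle of variance at most $L^{-2}\sum_k1/c(k)$. The mean of this relative rotation differs from the identity by at most half that variance in norm. So the expectation of $H_0$ rises by at most $s^2\sum_k1/c(k)$.

Let $B$ be a symmetric set of nonzero wave vectors. Choose $c=s/\sqrt\varepsilon$ on $B$, and let $c\to\infty$ elsewhere. Then (11) at $\alpha=0$ gives

$$\sum_{k\in B}\varepsilon(k)\left(\sigma^a_k-\frac{2s}{\sqrt{\varepsilon(k)}}\right)\le\Delta_0 .$$

Take for $B$ the wave vectors with $\varepsilon>\tau$ at which the bracket is positive. Sum over $a$, write $\sigma_k=\sum_a\sigma_k^a$, and use that $\varepsilon^{-1/2}$ is integrable in two dimensions. We obtain

$$L^{-2}\sum_{\varepsilon(k)>\tau}\sigma_k\le Cs+\frac{3\Delta_0}{\tau L^2}.\tag{12}$$

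Now let $\omega$ be a ground state of $H_\alpha$, and let $\rho$ be its restriction to a box regarded as a torus. As $L\to\infty$, the measure $\nu_\rho=L^{-2}\sum_k\sigma_k\delta_k$ converges weakly to $\nu_\omega$. For each $(S,\alpha,\omega)$ choose $L\ge1/\alpha$ so large that

- $\Delta_\alpha/L^2\le\mathcal E(\alpha)-\mathcal E(0)+\alpha^3$;
- the laws of $|k|/\alpha$ under $\nu_\rho/s^2$ and $\nu_\omega/s^2$ are within Prokhorov distance $\alpha$.

We have $\|1+R_j^2-2R_j\|\le\alpha^2$, and $H_{2\alpha}\ge E_L$ by (3). Hence $\Delta_0\le2\Delta_\alpha+2\alpha^2s^2L^2$. By (8) and (12), for every $K\ge1$,

$$\nu_\rho(\{\varepsilon>K\alpha^2\})\le C(S+S^2/K).\tag{13}$$

**The classical field.** For the second measurement, choose each $u_x$ independently and uniformly from $\{e_1,e_2,e_3\}$. Take $\Sigma=c\,\mathbb 1$ with $c=S/\alpha^2$. Expectations now include the choice of axes.

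By (10), each $N_x$ is multiplied on average by $\eta=\frac13(1+2e^{-1/(8c)})$, independently at different sites. Thus $\mathrm{Tr}\,\bar\rho H_\alpha=\eta^2\,\mathrm{Tr}\,\rho H_\alpha$, and $1-\eta^2\le1/(6c)$. Inequality (11) becomes

$$\frac12\sum_j\mathbb E\,\overline{|m_{x+e_j}-R_jm_x|^2}\le\mathcal E(\alpha)-\mathcal E(0)+C\alpha^2S .\tag{14}$$

The error is smaller than $\alpha^2S^2$ by a factor of order $1/S$, for every $\alpha$.

It remains to check that so weak a measurement gives $m_x$ nearly full length. Put $Y_x=3y_xu_x$. For $x\ne x'$,

$$\mathbb E\,Y_x\cdot Y_{x'}=\mathrm{Tr}\,\rho N_x\cdot N_{x'},\qquad \mathbb E\,m_x\cdot Y_{x'}=\eta\,\mathrm{Tr}\,\rho N_x\cdot N_{x'} .$$

On a single site, $\mathbb E|Y_x|^2=9c+3s^2$ and $\mathbb E\,m_x\cdot Y_x=s^2$. In Fourier space these identities give

$$\mathbb E|\hat Y_k|^2=\sigma_k+9c+2s^2,\qquad \mathbb E\,\hat m_k\cdot\hat Y_k^*=\eta\sigma_k+(1-\eta)s^2 .$$

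From $\mathbb E|\hat m_k-\eta\hat Y_k|^2\ge0$ we get $\mathbb E|\hat m_k|^2\ge\eta^2(\sigma_k-9c-2s^2)$. Sum this over the at most $CK\alpha^2L^2$ wave vectors with $\varepsilon\le K\alpha^2$. With (13) we find

$$\mathbb E\,\overline{|m_x|^2}\ge\eta^2\left[s^2-C(S+S^2/K)-CK(S+\alpha^2S^2)\right].$$

Taking our limit first and then $K\to\infty$ gives

$$\mathbb E\,\overline{\big(1-|m_x|^2/S^2\big)}\to0.\tag{15}$$

The total variance of $N_x$ in $\rho_y$ is $s^2-|m_x|^2$. By (15) and the Cauchy–Schwarz inequality, connected correlations in $\rho_y$ are $o(S^2)$ on average. Since $\eta\to1$, we have uniformly in lattice vectors $r$

$$\int e^{ik\cdot r}d\nu_\rho=\mathbb E\,\overline{m_{x+r}\cdot m_x}+o(S^2).\tag{16}$$

**Passage to the limit.** Extend $m$ periodically and define

$$v(z)=m_{\lfloor(z+\zeta)/\alpha\rfloor}/S,$$

with $\zeta$ uniform in $[0,\alpha L)^2$. This is a stationary random field on $\mathbb R^2$ with $|v|\le1$. By (8) and (14), its difference quotients at spacing $\alpha$ are bounded in mean square. Rellich's theorem, applied to the bilinear interpolants, shows that the laws of $v$ are tight in $L^2_{\rm loc}$.

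Every subsequence therefore has a further subsequence along which, by Skorokhod's representation, $v$ converges almost surely in $L^2_{\rm loc}$ to a stationary field $n$. By (15), $|n|=1$. The quotients $[v(z+\alpha e_j)-R_jv(z)]/\alpha$ converge in distributions to $\partial_jn-A_jn$. Weak lower semicontinuity, Fatou's lemma and (14) show that $n\in H^1_{\rm loc}$ and

$$\mathbb EW\le\liminf\frac{\mathcal E(\alpha)-\mathcal E(0)}{\alpha^2S^2}.$$

By (8) the corresponding upper limit is at most $w$, and by the Lemma $\mathbb EW\ge w$. So the ratio converges to $w$, and $n$ is almost surely a cycloid.

Since $\phi(z+\pi/\kappa)=\phi(z)+\pi$, we can expand

$$e^{i\phi(z)}=\sum_{l\in\mathbb Z}a_le^{i(2l+1)\kappa z}.$$

For $r\in\mathbb R^2$, apply (16) to the lattice vector $\lfloor r/\alpha\rfloor$. The rounding changes the left side by at most $C\int|k|\,d\nu_\rho$, which is $o(S^2)$ by (13). Hence

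$$s^{-2}\int e^{ik\cdot r/\alpha}d\nu_\rho\ \to\ \mathbb E\,n(z+r)\cdot n(z)=\mathbb E\sum_l|a_l|^2\cos\big((2l+1)\kappa\,e\cdot r\big),$$

where $e$ is the random direction of the cycloid.

By Lévy's continuity theorem, the law of $|k|/\alpha$ converges. Its limit has weight $P_l=|a_l|^2+|a_{-l-1}|^2$ at $(2l+1)\kappa$ for $l\ge0$. This limit does not depend on the subsequence, and it has no weight at $0$. By our choice of $L$, the same limit holds for $\nu_\omega$. We have proved the second result.

**Theorem 2.** *Let $S\to\infty$ and $\alpha\to0^+$ in any manner, and let $\omega$ be any ground state of $H_\alpha$. Then*

$$\frac{\mathcal E(\alpha)-\mathcal E(0)}{\alpha^2S^2}\to w=0.23405\ldots,\qquad \frac{M^2(\alpha)}{S^2}\to0,$$

*and the law of $|k|/\alpha$ under $\nu_\omega/S(S+1)$ converges weakly to*

$$\sum_{l\ge0}P_l\,\delta_{(2l+1)\kappa},\qquad\kappa=0.9667\ldots$$

Equivalently, for any prescribed accuracy there are $S_0$ and $\alpha_0$ such that these statements hold to that accuracy for all $S\ge S_0$ and all $0<\alpha\le\alpha_0$. In particular they apply at a fixed large spin and arbitrarily weak SOC. By (2), $M^2(0)/S^2\to1$, so at large spin essentially the whole Néel peak disappears at $\Gamma=0^+$.

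Nearly all of this weight moves to the first ring. Indeed, the mean of $\phi'^2$ is $\kappa$, so $\sum_lP_l(2l+1)^2=1/\kappa$. This gives $1-P_0\le(1/\kappa-1)/8<0.005$. The radius of the first ring is $\kappa\alpha\approx1.933\,\Gamma/t$.

## 4 Conclusions

We have analysed the Rashba spin exchange Hamiltonian of the square lattice as a quantum model, using Gaussian domination in a gauge field and weak measurements. For every $S\ge2$ the Néel order parameter jumps at $\Gamma=0$, whereas the mean-field ansatz of [4] leaves it unchanged up to $\Gamma=t$. For large spin and weak SOC, the energy and radial structure factor of every ground state approach those of the elliptic cycloid. Its coefficient $w=0.234$ is less than half the value $\frac12$ of the classical antiferromagnet. More than $99.5\%$ of the limiting spectral weight lies at distance $1.933\,\Gamma/t$ from $(\pi,\pi)$, which is directly accessible to Bragg scattering.

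Several questions remain open. For $S=\frac12,1,\frac32$ we have proved the bounds of Theorem 1 and (7), but not the discontinuity, which would follow from $D_\parallel+D_\perp<2M^2(0)$. Theorem 2 controls correlations over any fixed number of spiral periods. It neither selects the direction of the spiral nor proves infinitely sharp Bragg peaks at finite $S$. We have not treated the metal–Mott insulator transition.
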